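\documentclass[onecolumn,amssymb,amsmath,nofootinbib,aps,prl,10pt]{revtex4}

\newcommand{\rd}{{\rm d}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\cV}{{\cal V}}
\newcommand{\cB}{{\cal B}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tr}{{\rm Tr}}
\newcommand{\im}{{\rm Im}}
\newcommand{\one}{{\bf 1}}
\newcommand{\eop}{\hfill$\square$}

\begin{document}

\title{A Short Derivation of the Gross-Pitaevskii Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Erd\H os, Schlein and Yau, a dilute Bose-Einstein condensate
released from a trap follows the Gross-Pitaevskii equation. We give a short
and complete proof. It applies to every condensate with bounded energy per
particle, correlated or not, and the repulsive interaction need be neither
small nor smooth. The scattering length is obtained by adding one correction
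term to the observable, and the limit is identified with one test function.
\end{abstract}

\maketitle

A condensate in a dilute atomic gas is usually observed by switching off its
trap and imaging the expanding cloud \cite{exp}. The expansion is modeled by
the Gross-Pitaevskii (GP) equation \cite{GP} for a single normalized orbital.
For $N$ particles with scattering length $a_0/N$, and with $\hbar=2m=1$, it reads
\begin{equation}\label{GP}
i\partial_t\ph_t=-\Delta\ph_t+\sigma|\ph_t|^2\ph_t,\qquad \sigma=8\pi a_0 .
\end{equation}
The delicate point in deriving (\ref{GP}) from the many-body Schr\"odinger
equation is the value of $\sigma$. Independent particles would give the Born
approximation, which is too large. The difference comes from pair
correlations on the scale $1/N$, and one might expect that a proof has to
follow these correlations in time. This letter shows that it does not. Only
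the time integral of the interaction is needed, and this can be computed
without estimating any derivative of the wave function beyond the first.

The static theory is due to Lieb, Seiringer and Yngvason \cite{LSY}, who found
the ground state energy of the trapped gas, and to Lieb and Seiringer
\cite{LS}, who proved that the ground state is condensed. Erd\H os, Schlein
and Yau derived (\ref{GP}) for weak potentials in \cite{ESY,ESYann} and
removed this restriction in \cite{ESYlarge}. Their proofs use energy estimates
of all orders for the BBGKY hierarchy, and a Feynman graph expansion
\cite{ESYinv} for the uniqueness of its limit. The graphs were later replaced
by a combinatorial argument \cite{KM}, by its combination with the quantum de
Finetti theorem \cite{CHPS}, and by the method of characteristics for a
Liouville equation \cite{ALR}. These works concern the uniqueness step only.

A second line of work \cite{Pickl,BOS,BS,BK} controls the number of excited
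particles by Gronwall's inequality and gives rates of convergence. It assumes
that the initial energy agrees with the GP energy, which excludes product
states, and that the orbital is more regular than $H^1$. The shortest
derivation known to us, by Brennecke and Kroschinsky \cite{BK}, belongs to
this line. It compares renormalized number and energy operators on Fock
space, for an orbital in $H^4$. The proof below uses no higher order energy
estimates, Duhamel expansions, Fock space operators or energy asymptotics.
It gives no rate.

\smallskip

The model is as follows. Let $V\ge0$ be a bounded, radial, compactly supported
function on $\bR^3$ with scattering length $a_0$. Set $V_N(x)=N^2V(Nx)$,
$V_{ij}=V_N(x_i-x_j)$ and
\[
H_N=\sum_{j=1}^N-\Delta_j+\sum_{i<j}V_{ij}\,.
\]
For a normalized symmetric $\psi_N\in L^2(\bR^{3N})$, let
$\psi_{N,t}=e^{-itH_N}\psi_N$, and let $\gamma^{(k)}_{N,t}$ be its $k$-particle
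marginal, with trace one.

\smallskip

{\bf Theorem 1.} {\it Suppose that, for a constant $E$ and a normalized
$\ph\in H^1(\bR^3)$,
\begin{equation}\label{hyp}
\la\psi_N,H_N\psi_N\ra\le EN,\qquad
\lim_{N\to\infty}\la\ph,\gamma^{(1)}_{N,0}\,\ph\ra=1 .
\end{equation}
Let $\ph_t$ solve (\ref{GP}) with $\ph_0=\ph$. Then, for every $t\in\bR$ and $k\ge1$,
\[
\lim_{N\to\infty}\tr\,\Big|\gamma^{(k)}_{N,t}-|\ph_t\ra\la\ph_t|^{\otimes k}\Big|=0 .
\]}

This contains the main theorem of \cite{ESY}, where $V$ is also smooth and
small and $\psi_N$ is the ground state of $H_N+\sum_jV_{\rm ext}(x_j)$ for a
confining potential $V_{\rm ext}\geq0$. For that state the second condition in
(\ref{hyp}), with $\ph$ the GP minimizer, is the theorem of \cite{LS}, which is
the starting point of \cite{ESY} as well. The first condition follows from the
trial state $\ph^{\otimes N}$, whose interaction energy is at most
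$\frac N2\|V\|_1\|\ph\|_4^4$. Theorem 1 also covers the other initial data of
\cite{ESY,ESYann}, namely the product states $\ph^{\otimes N}$ with
$\ph\in H^1$ and all asymptotically factorized states with bounded energy per
particle. The statement itself is known from \cite{ESYlarge}; our contribution
is the proof.

\smallskip

{\it Outline of the proof.} We keep the scheme of \cite{ESY}: extract a limit,
find its equation, prove uniqueness. In step (i) we show that an operation on
finitely many particles cannot raise the energy per particle of the others
above a fixed bound. This replaces the higher order energy estimates. The
energy cutoff, and the comparison with a Hamiltonian from which particles have
been removed, are used in \cite{ESYann} to prepare the initial data; here they
also give the a-priori bounds. In step (ii) we correct an observable by the
scattering solution. Such corrections go back to Pickl \cite{Pickl}, the same
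truncated kernel appears in \cite{BK}, and the idea is close to the oscillating
test functions of homogenization theory \cite{CM}. As in \cite{CHPS} we
describe the limit by a measure and bound its support through its moments, and
as in \cite{AN2,ALR} we write its evolution as a Liouville equation. In step
(iii) we choose a nonpolynomial test function that lets the classical
uniqueness proof for (\ref{GP}) \cite{GV,Kato} run directly on the measure.

Besides the Hardy and Sobolev inequalities and the dispersive bound
$\|e^{is\Delta}f\|_4\le C|s|^{-3/4}\|f\|_{4/3}$, we quote three standard facts.

(A) \cite[App.~C]{LSSY} There is a radial function $0\le w\le1$, vanishing at
infinity, with $-2\Delta w=V(1-w)$. It equals $a_0/|x|$ outside any centered
ball containing the support of $V$, and $\int V(1-w)=\sigma$. From
$w=(8\pi|x|)^{-1}*(V(1-w))$ we see that $w\in C^1$ and $w+|x||\nabla w|\le C/|x|$.

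(B) \cite{GV,Kato} For $\ph\in H^1$, equation (\ref{GP}) has a unique solution
in $C(\bR;H^1)$, and its $L^2$ norm is conserved.

(C) (Weak quantum de Finetti theorem, \cite[Thm.~2.2]{LNR}, \cite{AN1}.)
Suppose that, along a sequence $N\to\infty$, the $k$-particle marginals of
normalized symmetric states converge weak* in the trace class for every $k$.
Then there is a unique Borel probability measure $\mu$ on the closed unit ball
of $L^2(\bR^3)$, invariant under $u\mapsto e^{i\alpha}u$, such that the limits
are $\int|u\ra\la u|^{\otimes k}\,\rd\mu(u)$.

We write $\|\cdot\|$ for the $L^2$ and operator norms, take scalar products
antilinear in the first entry, and often drop the index $N$. By time reversal
it suffices to treat $t$ in a fixed interval $[0,T]$. Constants $C$ never depend
on $N$, on $t$, or on the small parameters $\ell$ and $\eps$ below. We fix a
smooth function $\theta:\bR\to[0,1]$ that equals one on $[-1,1]$ and vanishes
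outside $[-2,2]$. Finally, let $q_t=1-|\ph_t\ra\la\ph_t|$ act on $x_1$. The
trace norm in Theorem 1 is at most
$2(1-\la\ph_t^{\otimes k},\gamma^{(k)}_{N,t}\ph_t^{\otimes k}\ra)^{1/2}
\le2\sqrt k\,\|q_t\psi_{N,t}\|$, so our task is to prove $\|q_t\psi_{N,t}\|\to0$.

\smallskip

{\it (i) Removal of finitely many particles.} For fixed $k\ge1$ write
\[
H=K+\cV+H_{>k},\qquad K=\sum_{i\le k}-\Delta_i,\qquad
\cV=\sum_{i\le k}\sum_{j>i}V_{ij},
\]
so that $H_{>k}$ is the Hamiltonian of the particles $k+1,\dots,N$.

\smallskip

{\bf Theorem 2.} {\it Let $\Lambda>0$ and let $\psi$ be normalized and symmetric.

(a) If $\la\psi,H\psi\ra\le\Lambda N$ and $\chi\in C_c^\infty(\bR)$, then
$\|\chi(H/N)\psi-\chi(H_{>k}/N)\psi\|\le CN^{-1/4}$.

(b) If $\psi=\one(H\le\Lambda N)\psi$, then every bounded operator $B$ acting
on $x_1,\dots,x_k$ satisfies
\begin{equation}\label{removal}
N^{-1}\la B\psi,H_{>k}B\psi\ra\le2\Lambda\|B\psi\|^2+C\|B\|^2N^{-1/4}.
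\end{equation}
The constants depend only on $V$, $k$, $\Lambda$ and, in (a), on $\chi$.}

\smallskip

{\it Proof.} (a) Put $h=K+\cV\geq0$, $\psi_s=e^{-isH}\psi$ and
$\eta_s=e^{-isH_{>k}}\psi$. By symmetry, $\la\psi_s,h\psi_s\ra\le2k\Lambda$.
Since $V_N(x)\le C|x|^{-2}$, Hardy's inequality gives $V_{ij}\le-C\Delta_j$,
and hence $h\le C(K+H_{>k})$. The operator $K+H_{>k}$ commutes with $H_{>k}$
and is bounded above by $H$, so $\la\eta_s,h\eta_s\ra\le CN$. In the sense of
forms on $H^1$ we therefore have
\[
\Big|\frac{\rd}{\rd s}\la\eta_s,\psi_s\ra\Big|=|\la\eta_s,h\psi_s\ra|\le CN^{1/2},
\qquad\text{and so}\qquad \|\psi_s-\eta_s\|^2\le C|s|N^{1/2}.
\]
Write $\chi(\lambda)=\int\widehat\chi(\tau)e^{-i\tau\lambda}\,\rd\tau$ and
apply this bound with $s=\tau/N$.

(b) Take $\chi(\lambda)=\lambda\,\theta(\lambda/\Lambda)\le2\Lambda$. The
operator $R=H_{>k}/N-\chi(H_{>k}/N)$ is nonnegative and commutes with $B$. Thus
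the left side of (\ref{removal}) is at most
$2\Lambda\|B\psi\|^2+\|B\|^2\la\psi,R\psi\ra$. Since $H_{>k}\le H$ and
$(H/N)\psi=\chi(H/N)\psi$, part (a) gives
\[
\la\psi,R\psi\ra\le\big\la\psi,\big(\chi(H/N)-\chi(H_{>k}/N)\big)\psi\big\ra\le CN^{-1/4}.
\]
\eop

\smallskip

Part (a) allows us to assume from now on that, for some fixed $\Lambda$,
\begin{equation}\label{cut}
\psi_N=\one(H\le\Lambda N)\,\psi_N .
\end{equation}
Indeed, for $\Lambda>4E$ let $\widetilde\psi_N=\theta(2H/(\Lambda N))\psi_N$.
Then $\|\widetilde\psi_N-\psi_N\|^2\le2E/\Lambda$. Since $q_0$ commutes with
$H_{>1}$, part (a) gives $\|q_0\widetilde\psi_N\|\le\|q_0\psi_N\|+CN^{-1/4}\to0$.
So $\widetilde\psi_N/\|\widetilde\psi_N\|$ satisfies (\ref{cut}), and
(\ref{hyp}) with $\Lambda$ in place of $E$. If Theorem 1 holds for these states,
unitarity yields $\limsup_N\|q_t\psi_{N,t}\|^2\le2E/\Lambda$ for the original
ones, and we let $\Lambda\to\infty$. Note that (\ref{cut}) is preserved in
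time and implies $\psi_t\in H^2(\bR^{3N})$.

\smallskip

{\it (ii) Convergence to the Liouville equation.} Fix $k\geq1$ and a normalized
Schwartz function $g$. Let $g_t=e^{it\Delta}g$, and let $\Pi=\Pi_t$ be the
projection onto $g_t^{\otimes k}$ in the variables $x_1,\dots,x_k$. We abbreviate
$\la A\ra=\la\psi_t,A\psi_t\ra$. We have
\begin{equation}\label{basic}
\|\nabla_j\psi_t\|\le C,\qquad \|V_{ij}^{1/2}\psi_t\|^2\le C/N,\qquad
\|V_{ij}^{1/2}\Pi\|^2\le C/N\quad(\text{the last for } i\le k).
\end{equation}
The first two bounds follow from symmetry and energy conservation. The third
follows by integrating over $x_i$, because $g_t$ is bounded and
$\|V_N\|_1=\|V\|_1/N$. In particular $\|\cV^{1/2}\psi_t\|+\|\cV^{1/2}\Pi\|\le C$.
Since $\Pi$ commutes with $H_{>k}$ and $i\partial_t\Pi=[K,\Pi]$,
\begin{equation}\label{dPi}
\frac{\rd}{\rd t}\la\Pi\ra=i\la[\cV,\Pi]\ra=-2k\,\im\la W\Pi\ra+O(1/N),
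\qquad W=\sum_{j>k}V_{1j}.
\end{equation}
The error comes from the pairs $i<j\le k$. By (\ref{basic}), the derivative
(\ref{dPi}) is bounded uniformly in $N$.

The key step replaces $W$ by a mean field interaction of range $\ell$, where
$0<\ell\le1$ does not depend on $N$. Define
\[
\omega(x)=Nw(Nx)\,\theta(|x|/\ell),\qquad
U_\ell(x)=2a_0\,\Delta\frac{\theta(|x|/\ell)}{|x|}\quad(x\ne0),\qquad U_\ell(0)=0 .
\]
The function $U_\ell=\ell^{-3}U_1(\cdot/\ell)$ is smooth and supported in
$\ell\le|x|\le2\ell$. Let $N\geq k+2$ be so large that $V_N$ vanishes for
$|x|\ge\ell/2$. Applying (A) for $|x|<\ell$ and for $|x|\geq\ell$, we find
\begin{equation}\label{scatt}
-2\Delta\omega+V_N\,\omega=NV_N-U_\ell .
\end{equation}
Integrating this identity gives $\int U_\ell=\int V(1-w)=\sigma$. This is where
the scattering length enters.

\smallskip

{\bf Theorem 3.} {\it Let $\rho=N^{-1}\sum_{j>k}U_\ell(x_1-x_j)$. For $N$ as
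above and $0\le\tau\le T$,
\begin{equation}\label{repl}
\Big|\int_0^\tau\la(W-\rho)\Pi\ra\,\rd t\Big|\le C\big(\ell^{1/2}+N^{-1/8}\big).
\end{equation}}

{\it Proof.} Write $\omega_{1j}=\omega(x_1-x_j)$, and similarly for other
functions. Set $J=N^{-1}\sum_{j>k}\omega_{1j}$. For fixed $N$, the functions
$\omega$, $\nabla\omega$ and $\Delta\omega$ are bounded, so $J\Pi$ preserves
$H^2$ and we may differentiate $\la J\Pi\ra$. Using
\[
[H,J]=\frac1N\sum_{j>k}\big(-2(\Delta\omega)_{1j}-2(\nabla\omega)_{1j}\cdot(\nabla_1-\nabla_j)\big)
\]
and applying (\ref{scatt}) to the diagonal terms of the double sum $JW$, we get
\begin{equation}\label{key}
-i\frac{\rd}{\rd t}\la J\Pi\ra=\big\la[H,J]\Pi+J[\cV,\Pi]\big\ra
=\la(W-\rho)\Pi\ra+\la R_1+R_2+R_3+R_4\ra ,
\end{equation}
where
\begin{align*}
R_1&=-\frac2N\sum_{j>k}(\nabla\omega)_{1j}\cdot(\nabla_1-\nabla_j)\Pi, &
R_2&=J(\cV-W)\Pi,\\
R_3&=-J\Pi\cV, &
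R_4&=\frac1N\sum_{i,j>k,\ i\ne j}V_{1i}\,\omega_{1j}\Pi .
\end{align*}
It remains to bound $\la J\Pi\ra$ and the four $\la R_n\ra$ by the right side
of (\ref{repl}).

Let $\kappa(x)=|x|^{-1}\one(|x|\le2\ell)$. Then $\|\kappa\|^2=8\pi\ell$, and
$\omega+|x||\nabla\omega|\le C\kappa$ by (A). Since $g_t$ and $\nabla g_t$ are
bounded, integration over $x_1$ gives, for $j>k$,
\[
\|\kappa_{1j}\Pi\|+\|\kappa_{1j}\nabla_1\Pi\|\le C\ell^{1/2},
\qquad\text{and hence}\qquad\|J\Pi\|\le C\ell^{1/2}.
\]
By symmetry, Hardy's inequality and (\ref{basic}),
\[
|\la R_1\ra|\le C\,\big\||x_1-x_N|^{-1}\psi_t\big\|\,
\big(\|\kappa_{1N}\nabla_1\Pi\psi_t\|+\|\kappa_{1N}\Pi\nabla_N\psi_t\|\big)\le C\ell^{1/2}.
\]
Each of the at most $kN$ terms $V_{ij}$ in $\cV-W$ contains one of the variables
$x_2,\dots,x_k$, on which $J$ does not depend. Integrating first over this
variable and last over $x_1$ gives $\|V_{ij}^{1/2}J\Pi\|^2\le C\ell/N$. With
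(\ref{basic}), this yields $|\la R_2\ra|\le C\ell^{1/2}$. Next, since $\Pi=\Pi^2$,
\[
|\la R_3\ra|\le\|J\Pi\|\,\|\Pi\cV^{1/2}\|\,\|\cV^{1/2}\psi_t\|\le C\ell^{1/2}.
\]

For the three-body term $R_4$, put $A=(NV_{1,N-1})^{1/2}$ and
$I=\one(|x_1-x_N|\le2\ell)$. By (\ref{basic}), $\|A\psi_t\|+\|A\Pi\|\le C$.
Symmetry and Hardy's inequality in $x_N$ give
\[
|\la R_4\ra|\le\|IA\psi_t\|\,\|\omega_{1N}A\Pi\psi_t\|
\le C\|IA\psi_t\|\,\|A\Pi\nabla_N\psi_t\|\le C\|IA\psi_t\| .
\]
Let $P=\one(-\Delta_N\le1/\ell)$ and $Q=1-P$; both commute with $A$. For fixed
$x_1$, the Hilbert-Schmidt norm of $IP$ in the variable $x_N$ is $C\ell^{3/4}$,
so $\|IAP\psi_t\|\le C\ell^{3/4}$. The function $Q\psi_t$ is symmetric in
$x_1,\dots,x_{N-1}$, and $\|Q\psi_t\|^2\le C\ell$ by (\ref{basic}). Let $H_{<N}$
be the Hamiltonian of the first $N-1$ particles. Theorem 2(b), applied with
$B=Q$ and with particle $N$ as the one removed, shows that
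\[
\|AQ\psi_t\|^2\le\frac{2N}{(N-1)(N-2)}\la Q\psi_t,H_{<N}Q\psi_t\ra
\le C\big(\ell+N^{-1/4}\big).
\]
Thus $|\la R_4\ra|\le C(\ell^{1/2}+N^{-1/8})$, and integrating (\ref{key}) over
$[0,\tau]$ proves (\ref{repl}). \eop

\smallskip

We can now pass to the limit. Call a real function $F(t,v)$ on
$\bR\times L^2(\bR^3)$ {\it admissible} if it is $C^1$ in the real Fr\'echet
sense, is bounded on bounded sets together with its derivative, and is invariant
under $v\mapsto e^{i\alpha}v$. For $u\in H^1$ and $v=e^{-it\Delta}u$, set
\[
F_t(u)=F(t,v),\qquad
\dot F_t(u)=\partial_tF(t,v)+D_vF(t,v)\big[-i\sigma e^{-it\Delta}(|u|^2u)\big].
\]
Thus $\dot F_t(u)$ is the time derivative of $F_t$ along the GP solution that
passes through $u$ at time $t$.

\smallskip

{\bf Theorem 4.} {\it Every sequence $N\to\infty$ has a subsequence along which
$\gamma^{(k)}_{N,t}\to\int|u\ra\la u|^{\otimes k}\,\rd\mu_t(u)$ weak*, for all
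$k\geq1$ and $t\in[0,T]$. The probability measures $\mu_t$ are concentrated on
$\cB=\{u\in H^1:\|u\|\le1,\ \|\nabla u\|^2\le2\Lambda\}$. For every admissible
$F$ and every $\tau\in[0,T]$,
\begin{equation}\label{liou}
\int F_\tau\,\rd\mu_\tau-\int F_0\,\rd\mu_0=\int_0^\tau\rd t\int\dot F_t\,\rd\mu_t .
\end{equation}}

{\it Proof.} By (\ref{dPi}), the functions $t\mapsto\la\Pi\ra$ are Lipschitz
uniformly in $N$. By the Arzel\`a-Ascoli theorem they converge along a
subsequence, for all $k$ and all $g$ in a countable dense set. By polarization,
the projections $\Pi_t$ span a dense subspace of the compact operators on the
symmetric $k$-particle space. So all marginals converge weak* for all $t$,
and (C) provides $\mu_t$. The moments of $\mu_t$ are continuous in $t$. By the
Stone-Weierstrass theorem on the weakly compact unit ball, $t\mapsto\mu_t$ is
then weakly continuous, so the time integral in (\ref{liou}) makes sense.

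To bound the support, take $\zeta\in C_c^\infty(\bR^3;{\mathbb C}^3)$ with
$\|\zeta\|\le1$. The rank one operator
$S=|{\rm div}\,\zeta\ra\la{\rm div}\,\zeta|$ satisfies $S\le-\Delta$. With
$B=(S^{1/2})^{\otimes k}$, symmetry in the remaining variables gives
\[
\tr\,S^{\otimes(k+1)}\gamma^{(k+1)}_{N,t}\le\|\nabla_{k+1}B\psi_t\|^2
\le(N-k)^{-1}\la B\psi_t,H_{>k}B\psi_t\ra .
\]
By (\ref{removal}), the moments $m_k=\int\la u,Su\ra^k\,\rd\mu_t$ obey
$m_{k+1}\le2\Lambda m_k$. Also $m_1\le\Lambda$, so $m_k\le(2\Lambda)^k$ for all
$k$. This forces $|\la{\rm div}\,\zeta,u\ra|^2\le2\Lambda$ for $\mu_t$-almost
every $u$. Taking the supremum over a countable set of $\zeta$, dense in the
$H^1$ norm, we obtain $\mu_t(\cB)=1$.

Next, $\la\rho\Pi\ra=(1-k/N)\,\tr\,U_\ell(x_1-x_{k+1})\Pi\,\gamma^{(k+1)}_{N,t}$.
Inserting $\one(-\Delta_{k+1}\le M^2)$ next to $\Pi$ makes the observable
Hilbert-Schmidt, and by (\ref{basic}) changes the result by at most
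$C\|U_\ell\|_\infty/M$. Letting $N\to\infty$ and then $M\to\infty$, we find
\[
\la\rho\Pi\ra\to\int|\la g_t,u\ra|^{2k-2}\,\la g_t,u\ra\,
\big\la(U_\ell*|u|^2)u,g_t\big\ra\,\rd\mu_t(u).
\]
As $\ell\to0$, the function $(U_\ell*|u|^2)u$ tends to $\sigma|u|^2u$ in $L^2$.
Its norm is at most $\|U_1\|_1\|u\|_6^3$, which is bounded on $\cB$. We
integrate (\ref{dPi}), apply (\ref{repl}), and let first $N\to\infty$ and then
$\ell\to0$. By dominated convergence, the result is (\ref{liou}) for
$F(t,v)=|\la g,v\ra|^{2k}$.

Finally, let $\pi_n\to1$ strongly be finite rank orthogonal projections whose
ranges consist of Schwartz functions. By polarization and the product rule in
$t$, (\ref{liou}) holds for all phase invariant polynomials in $t$ and the real
coordinates of $\pi_nv$. If $F$ is admissible, such polynomials approximate
$F(t,\pi_nv)$ in $C^1$ for $t\in[0,T]$ and $\|v\|\le1$: apply Weierstrass'
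theorem and average over the phase. Since $|u|^2u$ is bounded in $L^2$ on $\cB$,
(\ref{liou}) follows for $F(t,\pi_nv)$, and then for $F$ by dominated
convergence. \eop

\smallskip

{\it (iii) Uniqueness for the Liouville equation.} By (\ref{hyp}),
$\int|\la\ph,u\ra|^2\,\rd\mu_0=1$. Hence $\mu_0$ is concentrated on the circle
$\{e^{i\alpha}\ph\}$, and we show that this property propagates.

\smallskip

{\bf Theorem 5.} {\it The measures of Theorem 4 satisfy
$\int|\la\ph_t,u\ra|^2\,\rd\mu_t(u)=1$ for all $t\in[0,T]$.}

\smallskip

{\it Proof.} For $u\in\cB$ and $t\in[0,T]$ define
\[
c=\la\ph_t,u\ra,\qquad r=u-c\,\ph_t,\qquad n=|u|^2-|\ph_t|^2,\qquad
d_t(u)=1-|c|^2+\|r\|_4 .
\]
We must show that the bounded nonnegative function $y(t)=\int d_t\,\rd\mu_t$
vanishes. The $H^1$ norms of $u$, $\ph_t$ and $r$, and therefore their $L^4$
norms, are uniformly bounded. From
$n=-(1-|c|^2)|\ph_t|^2+2\,{\rm Re}(\overline{c\,\ph_t}\,r)+|r|^2$ and H\"older's
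inequality we get $\|n\|\le Cd_t(u)$, and then
\begin{equation}\label{holder}
|\la\ph_t,nu\ra|+\big\|nu+|\ph_t|^2r\big\|_{4/3}\le Cd_t(u).
\end{equation}
If $u$ and $\ph_t$ both move according to (\ref{GP}), then
\begin{equation}\label{flow}
\frac{\rd c}{\rd t}=-i\sigma\la\ph_t,nu\ra,\qquad
\frac{\rd}{\rd t}\,e^{-it\Delta}r
=-i\sigma e^{-it\Delta}\big(nu+|\ph_t|^2r-\la\ph_t,nu\ra\ph_t\big).
\end{equation}
Fix $\tau\in(0,T]$ and $\eps>0$, and take as test function
\[
F_t(u)=1-|c|^2+\Big(\eps^4+\big\|e^{\eps\Delta}e^{i(\tau-t)\Delta}r\big\|_4^4\Big)^{1/4}.
\]
It comes from an admissible $F$, because $e^{\eps\Delta}$ maps $L^2$ boundedly
into $L^4$ and $t\mapsto e^{-it\Delta}\ph_t$ is $C^1$ in $L^2$. The derivative
of $z\mapsto(\eps^4+\|z\|_4^4)^{1/4}$ on $L^4$ has norm at most one, and
$e^{\eps\Delta}$ is a contraction on $L^4$. Moreover
$\|e^{is\Delta}\ph_t\|_4\le C\|\ph_t\|_{H^1}$. So (\ref{holder}), (\ref{flow})
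and the dispersive bound give
\[
|\dot F_t(u)|\le C(\tau-t)^{-3/4}\,d_t(u)\qquad(0\le t<\tau),
\]
with $C$ independent of $\tau$ and $\eps$. We have $F_0=\eps$ almost everywhere
with respect to $\mu_0$, and $F_\tau\to d_\tau$ boundedly on $\cB$ as
$\eps\to0$. Therefore (\ref{liou}) yields
\[
y(\tau)\le C\int_0^\tau(\tau-t)^{-3/4}\,y(t)\,\rd t .
\]
If $y$ vanishes on $[0,t_0]$, its supremum $Y$ over $[0,t_0+\delta]\cap[0,T]$
satisfies $Y\le4C\delta^{1/4}Y$. So $Y=0$ for a small $\delta$ independent of
$t_0$. Since $y(0)=0$, finitely many steps give $y=0$ on $[0,T]$. \eop

\smallskip

By Theorems 4 and 5, every sequence $N\to\infty$ has a subsequence along which
$\|q_t\psi_{N,t}\|^2=1-\la\ph_t,\gamma^{(1)}_{N,t}\ph_t\ra\to0$. Hence the
whole sequence converges to zero, and Theorem 1 is proved.

\smallskip

{\it Conclusion.} The derivation of the GP equation rests on the identity
(\ref{key}). It states that, when tested against a smooth observable, the
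singular interaction differs from a mean field interaction of strength
$8\pi a_0$ by the time derivative of a small quantity, up to small errors. The
identity holds whether or not the state carries the correct pair correlations.
This explains why ground states and product states obey the same equation,
although their energies differ. The argument says nothing about the speed of
convergence, for which the methods of \cite{Pickl,BOS,BS,BK} are still needed.

\end{document}
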